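\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calY}{\mathcal Y}

\title{Integers that remain composite after changing\\ any two binary or ternary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_g(H)$ be the number of composite integers, coprime to $g$ and with $H$ digits in base $g$, that remain composite whenever one or two of their digits are changed. Changes of one digit are well understood in every base, through the work of Erd\H os, Cohen--Selfridge, Tao and others. For two digits in arbitrary positions, no infinite family of examples seems to have been known in any base. We settle the problem in bases $2$ and $3$ by proving that, for fixed $\eta>0$ and every large $H$,
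\[
C_2(H)\ge 2^{(1/144-\eta)H},\qquad C_3(H)\ge 2^{(1/2160-\eta)H}.
\]
In particular, for every large $H$ some $H$-bit integer cannot be made prime by flipping fewer than four of its bits.
\end{abstract}

\section{Introduction}

In 1978, Klamkin \cite{Klamkin} asked for a prime that becomes composite whichever one of its decimal digits is changed, and Erd\H os \cite{Er79} showed that there are infinitely many. The binary case was already implicit in the work of Cohen and Selfridge \cite{CS}. They used the covering congruences of Erd\H os \cite{Er50} to find an arithmetic progression of odd integers $n$ for which all the numbers $|n\pm2^a|$ are composite; see also Sun \cite{Sun}. Tao \cite{Tao} proved that in every base a positive proportion of the primes have Klamkin's property. Hopper and Pollack \cite{HP} allowed, in addition, a bounded number of alterations at the two ends of the expansion, and Filaseta and Southwick \cite{FS} allowed the changed decimal digit to be a leading zero. Turning to composite numbers, Filaseta, Kozek, Nicol and Selfridge \cite{FKNS} constructed infinitely many that are coprime to $10$ and remain composite after any change of one digit. Konyagin \cite{Ko13} obtained a positive proportion of such numbers.

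Let $g\ge2$. We call a \emph{neighbour} of $n$ any integer obtained by changing at most two digits in the base $g$ expansion of $n$, so that $n$ is a neighbour of itself. The first digit may be changed to $0$, but leading zeros of $n$ are not counted as digits. Put
\[
C_g(H)=\big|\big\{g^{H-1}\le n<g^H:\ (n,g)=1\text{ and every neighbour of }n\text{ is composite}\big\}\big|.
\]
The condition $(n,g)=1$ excludes the examples in which most neighbours are composite merely because of their last digit. The two-digit problem asks whether $C_g(H)>0$ for infinitely many $H$. To our knowledge it has been open in every base, and beyond the results above only changes of adjacent digits have been treated (see \cite{Ko13}).

Tao \cite[Section 3]{Tao}, writing about primes, pointed out why two digits are much harder than one. There are about $H^2$ neighbours, each of which is prime with probability about $1/H$, so congruences must account for nearly all of them before a sieve is of any use. In base $2$, changing two digits produces the numbers
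\[
n\pm(2^a+2^b)\qquad\text{and}\qquad n+2^a-2^b.
\]
Crocker \cite{Cr} dealt with $n-2^a-2^b$ by means of Fermat numbers, and his result was made quantitatively much stronger by Pan \cite{Pan} and by Ding, Sun and Zhao \cite{DSZ}. We know of no comparable construction for $n+2^a-2^b$ with unrestricted $a$ and $b$; compare \cite{CLTWW}.

We solve the two-digit problem in the two smallest bases.

\begin{theorem}\label{thm:main}
Fix $\eta>0$. For every sufficiently large $H$,
\[
C_2(H)\ge 2^{(1/144-\eta)H}\qquad\text{and}\qquad C_3(H)\ge 2^{(1/2160-\eta)H}.
\]
The same bounds hold if every neighbour is required to have at least two distinct prime factors.
\end{theorem}

The binary case bears on the question of how far an integer can be from the primes in the Hamming metric; see, for example, \cite{Cook}. Write the integers in $[0,2^H)$ as strings of $H$ bits, and let $\rho(H)$ be the least $r$ such that each of them differs from some prime $p<2^H$ in at most $r$ places. Thus $\rho(H)$ is the covering radius of the primes. The progression of Cohen and Selfridge gives $\rho(H)\ge3$ for large $H$, and we know of no better bound in the literature.

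\begin{corollary}\label{cor:radius}
For every sufficiently large $H$ we have $\rho(H)\ge4$.
\end{corollary}

A naive probabilistic model suggests that $4$ is the true value, but we prove no upper bound. The integers that we construct are composite, so Tao's version of the problem for primes remains open. So does the problem in bases $g\ge4$.

The main new point is to prescribe the digits of $n$ as well as its residue class. In base $2$, the number $n+2^a-2^b$ is a neighbour only if $n$ has a zero in position $a$. We allow zeros only in positions divisible by $144$. Modulo $2^{144}-1$ the term $2^a$ is then constant, and a single finite covering system handles all $b$. The neighbours $n\pm(2^a+2^b)$ are treated with Fermat numbers and partial coverings, as in \cite{Pan,DSZ}, except that the final sieve is replaced by further congruences. This leaves one congruence for $n$, to a modulus that is exponentially large in $H$. We show that the special shape of this modulus allows the congruence to be solved with the permitted digits. In base $3$ the part of the Fermat numbers is played by the prime $2$.

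\section{Auxiliary results}

We begin with Crocker's observation \cite{Cr} on sums of two powers of $2$.

\begin{lemma}\label{lem:crocker}
Let $N$ be a power of $2$, and let $0\le a<b$ be integers with $N\nmid b-a$. Then
\[
(2^a+2^b,\,2^N-1)>1.
\]
\end{lemma}

\begin{proof}
Let $2^s$ be the largest power of $2$ dividing $b-a$, and put $F=2^{2^s}+1$. As $2^{2^s}\equiv-1\pmod F$ and $(b-a)/2^s$ is odd, we have $2^{b-a}\equiv-1\pmod F$. By hypothesis $N/2^s$ is an even integer, so $2^N\equiv1\pmod F$. Hence $F$ divides both numbers.
\end{proof}

The next two lemmas provide finite coverings of the kind introduced by Erd\H os \cite{Er50}. In the binary case, as in \cite{Cr}, the covering has to avoid the Fermat numbers.

\begin{lemma}\label{lem:cover2}
There are an integer $\lambda_2$ and a positive divisor $Q_2$ of $2^{144}-1$, coprime to $2^{16}-1$, such that
\[
(\lambda_2-2^a,\,Q_2)>1\qquad\text{for every odd }a\ge1.
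\]
\end{lemma}

\begin{proof}
Consider the following triples $(r,d,q)$:
\begin{gather*}
(0,3,7);\qquad (1,9,73),\ (7,18,19),\ (13,36,37),\ (31,36,109);\\
(5,12,13),\ (11,24,241),\ (23,48,97),\ (47,48,673).
\end{gather*}
The classes $r\pmod d$ in the three groups cover the integers congruent to $3$, $1$ and $5$ modulo $6$, respectively. In each triple $d\mid144$ and $q\mid 2^d-1$, as one sees from
\begin{gather*}
2^9-1=7\cdot73,\qquad 2^9+1=27\cdot19,\qquad 2^{18}+1=65\cdot37\cdot109,\\
2^6+1=5\cdot13,\qquad 2^{12}+1=17\cdot241,\qquad 2^{24}+1=97\cdot257\cdot673.
\end{gather*}
The nine primes $q$ are distinct, and none divides $2^{16}-1=3\cdot5\cdot17\cdot257$. Let $Q_2$ be their product, and choose $\lambda_2\equiv2^r\pmod q$ for each triple. Then $q\mid\lambda_2-2^a$ whenever $a\equiv r\pmod d$.
\end{proof}

In base $3$ both signs must be covered. The existence of such coverings is known (see \cite[Theorem 1.2]{CLTWW}); we give an explicit one.

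\begin{lemma}\label{lem:cover3}
There are an integer $\lambda_3$ and an odd positive divisor $Q_3$ of $3^{2160}-1$ such that
\[
(\lambda_3-w,\,Q_3)>1\qquad\text{for every }w=\pm3^a\text{ with }a\ge0.
\]
\end{lemma}

\begin{proof}
With $\Phi_d$ denoting the $d$-th cyclotomic polynomial, we use the factorizations
\begin{gather*}
3^6+1=2\cdot5\cdot73,\quad 3^{12}+1=2\cdot41\cdot6481,\quad 3^{24}+1=2\cdot17\cdot97\cdot193\cdot577\cdot769,\\
3^5-1=2\cdot11^2,\quad 3^9-1=2\cdot13\cdot757,\quad \Phi_{15}(3)=4561,\\
\Phi_{27}(3)=109\cdot433\cdot8209,\quad \Phi_{45}(3)=181\cdot1621\cdot927001,\\
3^5+1=4\cdot61,\quad 3^9+1=28\cdot19\cdot37,\quad \Phi_{30}(3)=31\cdot271,\quad \Phi_{90}(3)=387631\cdot755551.
\end{gather*}

First let $a\equiv0\pmod3$. In each of the quadruples $(r,d,q,q')$
\[
(3,6,5,73),\quad (0,12,41,6481),\quad (6,24,17,193),\quad (18,24,97,577)
\]
we have $3^d\equiv-1\pmod{qq'}$, and the four classes $r\pmod d$ cover the multiples of $3$. Hence $w\equiv\pm3^r\pmod{qq'}$ for one of them. We require $\lambda_3\equiv3^r\pmod q$ and $\lambda_3\equiv-3^r\pmod{q'}$ for each quadruple.

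Next let $a\equiv1\pmod3$. The condition $\lambda_3\equiv3\pmod{13}$ covers $w=3^a$. To cover $w=-3^a$, we require $\lambda_3\equiv-3^r\pmod q$ for each of the triples $(r,d,q)$
\begin{gather*}
(1,9,757);\qquad (4,27,109),\ (13,27,433),\ (22,27,8209);\\
(7,45,181),\ (1,15,4561),\ (0,5,11),\ (34,45,1621),\ (43,45,927001).
\end{gather*}
Here $3^d\equiv1\pmod q$, and the three groups cover the classes $1$, $4$ and $7$ modulo $9$.

Finally let $a\equiv2\pmod3$, and write $w=\pm(-3)^a$. Since $(-3)^3\equiv1\pmod7$, the condition $\lambda_3\equiv9\pmod7$ covers $w=(-3)^a$. To cover $w=-(-3)^a$, we require $\lambda_3\equiv-(-3)^r\pmod q$ for each of the triples
\begin{gather*}
(2,9,19);\qquad (5,9,37);\\
(8,15,31),\ (2,15,271),\ (26,45,387631),\ (0,5,61),\ (44,45,755551).
\end{gather*}
Here $(-3)^d\equiv1\pmod q$, and the three groups cover the classes $2$, $5$ and $8$ modulo $9$.

The $26$ primes used are odd and distinct, and the order of $3$ modulo each of them divides $2160$. We take $Q_3$ to be their product and obtain $\lambda_3$ from the Chinese remainder theorem.
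\end{proof}

When the exponent $a$ is bounded, any fixed number of sequences can be covered at small cost. Partial coverings were used for digit problems by Erd\H os \cite{Er79} and Tao \cite{Tao}. The first half of the proof below follows Ding, Sun and Zhao \cite{DSZ}. The second half is the last step of the Erd\H os--Rankin construction of prime gaps.

\begin{lemma}\label{lem:partial}
Let $g\in\{2,3\}$ and $J\ge1$, and let $H$ be sufficiently large in terms of $J$. Let $P\le H$ be a positive integer with $7\nmid P$, and let $v_1,\dots,v_J$ be any integers. Then there are integers $\gamma$ and $V\ge3$ with
\[
\big(V,\,g(g^P-1)\big)=1,\qquad \log V\le\frac{H}{(\log H)^2},
\]
such that
\[
(\gamma+v_ig^a,\,V)>1\qquad(1\le i\le J,\ 0\le a<H).
\]
\end{lemma}

\begin{proof}
For $1\le i\le J$ put
\[
\calD_i=\{7k:\ 1\le k\le H^{1/3},\ k\equiv i\ (\mathrm{mod}\ J)\}.
\]
These sets are disjoint, and
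\[
\sum_{d\in\calD_i}\frac1d=\frac{\log H}{21J}+O_J(1).
\]
By Zsigmondy's theorem \cite{Zs}, for every $d>6$ there is a prime $q_d$ modulo which $g$ has order exactly $d$. The primes $q_d$ are distinct and $q_d<g^d$. If $7\mid d$, then $d\nmid P$, so $q_d\nmid g(g^P-1)$. Let $V_1$ be the product of the $q_d$ over $d\in\calD_1\cup\dots\cup\calD_J$. Then $V_1\ge3$ and $\log V_1\ll H^{2/3}$.

Choose a residue $0\le r_d<d$ for each of these $d$, uniformly and independently. Call a pair $(i,a)$ with $1\le i\le J$ and $0\le a<H$ \emph{missed} if $a\not\equiv r_d\pmod d$ for all $d\in\calD_i$. The expected number of missed pairs is
\[
H\sum_{i=1}^J\prod_{d\in\calD_i}\Big(1-\frac1d\Big)\ll_J H^{1-1/(21J)}.
\]
We fix residues for which the number of missed pairs is at most this expectation.

The integer $g(g^P-1)V_1$ has $O(H)$ prime factors, whereas there are $\gg H^2/\log H$ primes below $H^2$. We may therefore assign to the missed pairs distinct primes $\ell_{i,a}<H^2$ that do not divide $g(g^P-1)V_1$. Let $V_2$ be their product and $V=V_1V_2$. Then
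\[
\log V\ll_J H^{2/3}+H^{1-1/(21J)}\log H,
\]
which gives the stated bound for large $H$. Choose $\gamma$ with
\[
\gamma\equiv-v_ig^{r_d}\pmod{q_d}\quad(d\in\calD_i),\qquad
\gamma\equiv-v_ig^{a}\pmod{\ell_{i,a}}\quad((i,a)\text{ missed}).
\]
If $(i,a)$ is missed, then $\ell_{i,a}$ divides $\gamma+v_ig^a$. Otherwise $a\equiv r_d\pmod d$ for some $d\in\calD_i$, and $q_d$ divides $\gamma+v_ig^a$.
\end{proof}

We turn to congruences with restricted digits. Fix an integer $B\ge2$, and for $r\ge0$ let
\[
\calY_r=\Big\{\sum_{0\le i<r}\varepsilon_iB^i:\ \varepsilon_i\in\{0,1\}\Big\}.
\]
Then $|\calY_r|=2^r$ and $\calY_{r+s}=\calY_r+B^r\calY_s$. Moreover,
\begin{equation}\label{eq:basis}
\text{every integer }0\le u<B^r\text{ is a sum of }B-1\text{ elements of }\calY_r.
\end{equation}
Indeed, for $1\le j\le B-1$, let the $j$-th summand have the digit $1$ exactly where the digit of $u$ is at least $j$.

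We shall use Pl\"unnecke's inequality \cite{Pl} (see \cite{Pe} for a short proof) in the following form. If $A$ and $Y$ are nonempty finite subsets of an abelian group and $h\ge1$, then the $h$-fold sumset $hY=Y+\dots+Y$ satisfies
\begin{equation}\label{eq:plunnecke}
|hY|\le\Big(\frac{|A+Y|}{|A|}\Big)^h|A|.
\end{equation}

Konyagin \cite{Ko01} has proved equidistribution results for integers with missing digits in residue classes. We need only the following existence statement, which has a quick proof.

\begin{lemma}\label{lem:residues}
There is a constant $c_B$ with the following property. If $V\ge3$ is coprime to $B$ and
\[
T\ge c_B\log V\log\log V,
\]
then $\calY_T$ meets every residue class modulo $V$.
\end{lemma}

\begin{proof}
Put $G=\mathbb Z/V\mathbb Z$, $h=B-1$ and $r=\lceil\log V/\log2\rceil$. For $k\ge0$, let $A_k$ and $Y_k$ be the images in $G$ of $\calY_{kr}$ and $B^{kr}\calY_r$. Thus $A_0=\{0\}$ and $A_{k+1}=A_k+Y_k$. Since $B^r\ge V$ and $B$ is invertible modulo $V$, \eqref{eq:basis} gives $hY_k=G$. So \eqref{eq:plunnecke} yields $V\le(|A_{k+1}|/|A_k|)^h|A_k|$, that is,
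\[
\log\frac{V}{|A_{k+1}|}\le\Big(1-\frac1h\Big)\log\frac{V}{|A_k|}.
\]
By induction, $\log(V/|A_k|)\le e^{-k/h}\log V$. For $k=\lceil h\log(2\log V)\rceil$ the right side is at most $1/2<\log2$, so $|A_k|>V/2$. The set $B^{kr}A_k$ has the same size. Two subsets of $G$ with more than $V/2$ elements each have sumset $G$, and therefore
\[
A_{2k}=A_k+B^{kr}A_k=G.
\]
As $2kr\ll_B\log V\log\log V$, the lemma follows.
\end{proof}

The factor $\log\log V$ prevents us from applying Lemma~\ref{lem:residues} to the whole of our modulus. The last lemma shows that an extra factor $B^T-1$ costs only a bounded multiple of $T$ digits.

\begin{lemma}\label{lem:lift}
Let $T\ge1$, let $V$ be coprime to $B^T-1$, and suppose that $\calY_T$ meets every residue class modulo $V$. Then $\calY_{(B+1)T}$ meets every residue class modulo $(B^T-1)V$.
\end{lemma}

\begin{proof}
Let $\xi$ be an integer, and put $E=1+B+\dots+B^{T-1}$. By \eqref{eq:basis} there are $y_2,\dots,y_B\in\calY_T$ with
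\[
E+y_2+\dots+y_B\equiv\xi\pmod{B^T-1}.
\]
If $y\in\calY_T$, then also $E-y\in\calY_T$, and so
\[
z(y)=(E-y)+B^Ty+\sum_{i=2}^BB^{iT}y_i
\]
belongs to $\calY_{(B+1)T}$. We have $z(y)=z(0)+(B^T-1)y$ and $z(0)\equiv\xi\pmod{B^T-1}$. Hence $z(y)\equiv\xi\pmod{B^T-1}$ for every $y$. Since $B^T-1$ is invertible modulo $V$, we can choose $y\in\calY_T$ so that $z(y)\equiv\xi\pmod V$ as well.
\end{proof}

\section{Proof of the theorem}

We shall define a set $\calS$ of integers, by one congruence and a restriction on the digits, such that every neighbour of every element of $\calS$ has a factor in common with the modulus.

Let $g\in\{2,3\}$. Put $L=144$ if $g=2$ and $L=2160$ if $g=3$. We may assume that $0<\eta<1/L$. Set
\[
B=g^L,\qquad K=\Big\lceil\frac{B+1}{\eta}\Big\rceil.
\]
From now on the sets $\calY_r$ are formed with this $B$, and $H$ is sufficiently large in terms of $\eta$. Let $N$ be the power of $2$ with
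\[
K\le\frac HN<2K.
\]
Then $16\mid N$, and we put
\[
T=\frac N{16},\qquad P=LT,\qquad R=\Big\lfloor\frac{H-2}{L}\Big\rfloor,\qquad R_0=(B+1)T.
\]
Thus $P=9N$ or $P=135N$. In either case $7\nmid P$, and $P\le H$ because $K\ge L$. Also $R_0\le\eta H/16$, so that
\begin{equation}\label{eq:free}
R-R_0\ge\Big(\frac1L-\frac\eta2\Big)H.
\end{equation}

Apply Lemma~\ref{lem:partial} with $J=4K$ to the multipliers
\begin{equation}\label{eq:multipliers}
\pm1,\qquad \pm(1+g^{tN})\quad(1\le t<2K).
\end{equation}
Let $\gamma$ and $V$ be the resulting integers, and define
\[
W=(B^T-1)V=(g^P-1)V.
\]
Then $(W,g)=1$ and $\log W\ll H$.

Let $D=2^N-1$ if $g=2$, and $D=2$ if $g=3$. Both $D$ and $Q_g$ divide $g^P-1$, and they are coprime. For $g=3$ this holds because $Q_3$ is odd. For $g=2$ it holds because $(2^N-1,2^{144}-1)=2^{16}-1$. So $D$, $Q_g$ and $V$ are pairwise coprime divisors of $W$, and there is an integer $\beta$ with
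\begin{equation}\label{eq:beta}
\begin{cases}
\beta\equiv0\pmod D,\\
\beta\equiv\lambda_g-(g-1)\pmod{Q_g},\\
\beta\equiv\gamma\pmod V.
\end{cases}
\end{equation}
Now define
\[
\calS=\Big\{n=\frac{g^H-1}{g-1}-By:\ y\in\calY_R,\ n\equiv\beta\ (\mathrm{mod}\ W)\Big\}.
\]

\begin{lemma}\label{lem:S}
Every $n\in\calS$ has $H$ digits in base $g$ and is coprime to $g$. All its digits are $0$ or $1$, and the coefficient of $g^j$ is $0$ only if $L\mid j$. Moreover,
\[
|\calS|\ge2^{(1/L-\eta/2)H}.
\]
\end{lemma}

\begin{proof}
All $H$ digits of $(g^H-1)/(g-1)$ are equal to $1$. Subtracting $By$ replaces by $0$ some of the digits in positions $L,2L,\dots,RL$. As $RL\le H-2$, the digits in positions $0$ and $H-1$ are unchanged. This proves the assertions about digits.

Since $(B,W)=1$, the condition $n\equiv\beta\pmod W$ says that $y$ lies in a certain residue class modulo $W$. We have
\[
\log V\log\log V\le\frac{H}{\log H}\qquad\text{and}\qquad T>\frac{H}{32K},
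\]
so Lemma~\ref{lem:residues} shows that $\calY_T$ meets every class modulo $V$. By Lemma~\ref{lem:lift}, $\calY_{R_0}$ meets every class modulo $W$. Hence for each $y'\in\calY_{R-R_0}$ there is $z\in\calY_{R_0}$ such that $y=z+B^{R_0}y'$ lies in the required class. Different $y'$ give different $y\in\calY_R$. Therefore $|\calS|\ge2^{R-R_0}$, and \eqref{eq:free} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\in\calS$, and let $n'$ be a neighbour of $n$. We claim that
\begin{equation}\label{eq:claim}
(n',W)>1.
\end{equation}
If $n'=n$, this follows from $D\mid n$. If $n'=n\pm g^a$ with $0\le a<H$, it follows from $n\equiv\gamma\pmod V$ and Lemma~\ref{lem:partial}, since $\pm1$ are among the multipliers \eqref{eq:multipliers}. We treat the other neighbours separately in the two bases.

Let $g=2$, and suppose first that two equal digits are changed. Then
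\[
n'=n\pm(2^a+2^b),\qquad 0\le a<b<H.
\]
If $N\nmid b-a$, then $(n',2^N-1)>1$ by Lemma~\ref{lem:crocker}, because $2^N-1$ divides $n$. Otherwise $b-a=tN$ with $1\le t<H/N<2K$. In this case
\[
n'\equiv\gamma\pm(1+2^{tN})2^a\pmod V,
\]
and $(n',V)>1$ by Lemma~\ref{lem:partial}.

Suppose next that a zero in position $j$ and a one in position $a$ are changed, so that $n'=n+2^j-2^a$. By Lemma~\ref{lem:S} we have $144\mid j$. If $a$ is even, then $2^j\equiv2^a\equiv1\pmod3$. As $3\mid D$ and $D\mid n$, we get $3\mid n'$. If $a$ is odd, we use $2^j\equiv1\pmod{Q_2}$ and \eqref{eq:beta} to obtain
\[
n'\equiv\lambda_2-2^a\pmod{Q_2}.
\]
Then $(n',Q_2)>1$ by Lemma~\ref{lem:cover2}. This proves \eqref{eq:claim} for $g=2$.

Let $g=3$, so that $n$ and $W$ are even. A change of the digit in position $a$ adds $\pm3^a$ to $n$, unless it turns a $0$ into a $2$. In that case it adds $2\cdot3^a$, and $L\mid a$ by Lemma~\ref{lem:S}. If $n'$ is even, then \eqref{eq:claim} holds. If $n'$ is odd, then exactly one change of the first kind has been made. Hence either $n'=n\pm3^a$, which was treated above, or
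\[
n'=n+2\cdot3^j\pm3^a\qquad\text{with }L\mid j.
\]
In the latter case $3^j\equiv1\pmod{Q_3}$, and \eqref{eq:beta} gives $n'\equiv\lambda_3\pm3^a\pmod{Q_3}$. So $(n',Q_3)>1$ by Lemma~\ref{lem:cover3}, and \eqref{eq:claim} holds for $g=3$ too.

Since $n$ has more than two nonzero digits, $n'$ is positive, and then \eqref{eq:claim} shows that $n'>1$. Let $\calE$ be the set of $n\in\calS$ having a neighbour of the form $p^e$, with $p$ prime and $e\ge1$. By \eqref{eq:claim}, such a prime $p$ divides $W$. There are $O(H)$ primes dividing $W$, each has $O(H)$ powers below $g^H$, and each of these powers is a neighbour of $O(H^2)$ integers with $H$ digits. Thus
\[
|\calE|\ll H^4.
\]
Every neighbour of an element of $\calS\setminus\calE$ has at least two distinct prime factors. By Lemma~\ref{lem:S},
\[
C_g(H)\ge|\calS\setminus\calE|\ge2^{(1/L-\eta/2)H}-O(H^4)\ge2^{(1/L-\eta)H},
\]
which proves both assertions of the theorem.
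\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Let $n$ be counted by $C_2(H)$. Then $n$ is odd and differs from every prime $p<2^H$ in at least three places. The even integer $n-1$ agrees with $n$ except in the last place, so it differs from every odd prime $p<2^H$ in at least four places. Only $O(H^3)$ integers below $2^H$ differ from the prime $2$ in at most three places. By Theorem~\ref{thm:main}, we can choose $n$ so that $n-1$ is not one of them. Hence $\rho(H)\ge4$.
\end{proof}

\end{document}
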